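# Anti-Cloning and Chaos on the Bogoyavlenskij Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Visomirski and Griffin [arXiv:2608.12006] showed that anti-cloning vertices of a balanced tournament yields integrable Lotka–Volterra (replicator) dynamics, and gave numerical evidence that the same operation makes other graphs chaotic. We determine its effect on every Bogoyavlenskij graph $B(n,k)$. Whichever non-empty set of vertices is anti-cloned, the resulting flow has positive topological entropy if $n\ge 2k+3$ and zero entropy otherwise. In particular, every anti-cloned directed cycle of length at least five is chaotic on a compact set where all species coexist. This supplies the infinite family of chaotic graphs that those authors asked for. We also show that anti-cloning makes every spoked cycle of length at least six chaotic, and that almost all oriented graphs are chaotic.

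## 1. Introduction

The Volterra lattice has been known to be integrable since the work of Kac and van Moerbeke [1] and Moser [2]. It is one of many systems that can be read from an oriented graph. Let $\mathbf A$ be the skew-symmetric matrix with $A_{ij}=-1$ when $i\to j$ is an edge, and $A_{ij}=0$ when $i$ and $j$ are not adjacent. The graph generates the replicator equations

$$\dot u_i=u_i(\mathbf A\mathbf u)_i=u_i\Big(\sum_{j\to i}u_j-\sum_{i\to j}u_j\Big)\tag{1}$$

on the simplex $u_i\ge0$, $H=\sum_iu_i=1$. Cloning a vertex preserves the integrability of these equations [3], as do suitable graph embeddings [4].

Visomirski and Griffin [5] recently added two integrable families, the spoked graphs and the anti-cloned balanced tournaments. On the basis of computed Lyapunov exponents, they proposed that anti-cloning any other integrable graph produces chaos. They left the proof open, even for directed cycles. Numerical evidence of chaos for some tournaments appears in [6]. The closest rigorous work we know is by Alishah, Duarte and Peixe [7, 8], who obtain horseshoes for particular low-dimensional conservative replicators with weighted interactions.

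We prove the following results, none of which relies on numerical computation.

- For every non-empty vertex set $S$, anti-cloning $S$ in $B(n,k)$ gives positive topological entropy if and only if $n\ge2k+3$ (Theorem 6.2). The proposal of [5] therefore holds for the Bogoyavlenskij graphs with exactly one family of exceptions, $B(2k+2,k)$.
- In an arbitrary graph, anti-cloning a vertex of an induced directed cycle of length at least five produces chaos. So do many other ways of attaching a vertex to such a cycle (Theorem 3.5).
- The anti-cloned balanced tournaments have a $2\times2$ Lax pair. Their entropy vanishes on the whole simplex, including the singular level sets (Section 5).

Section 2 collects definitions and tools. Section 3 treats cycles, Section 4 treats one further graph on six vertices, and Section 5 handles the cases of zero entropy. The classification is assembled in Section 6, and Section 7 lists open questions.

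## 2. Preliminary Definitions and Prior Results

### 2.1 Graph Operations

All graphs are simple and oriented. If $\mathbf A\boldsymbol\alpha=0$, the monomial $\prod u_i^{\alpha_i}$ is conserved and is called a Casimir. Since (1) is homogeneous, each level $H=\text{const}>0$ carries the same flow as the simplex, up to a rescaling of time.

**Definition 2.1 (Bogoyavlenskij Graphs).** For $k\ge1$ and $n\ge2k+1$, the graph $B(n,k)$ has vertex set $\mathbb Z/n$ and edges $i\to i+l$ for $1\le l\le k$. Thus $B(n,1)$ is the directed cycle and $B(2k+1,k)$ is the balanced tournament.

**Definition 2.2 (Anti-Cloning [5]).** The graph $\mathrm{Ac}(G,S)$ is obtained from $G$ by adding, for each $v\in S$, a vertex $v'$ whose row and column in $\mathbf A$ are the negatives of those of $v$. A vertex with the same row and column as $v$ is a *clone* of $v$.

A *spoked cycle* [5] is a directed cycle with additional vertices, called spokes. Each spoke receives edges from two cycle vertices $i,i+1$ and sends edges to $i+2,i+3$.

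We write $\mathrm{Sk}$ for the cycle $1\to2\to3\to4\to5\to1$ with the extra edge $4\to1$. This is the five-vertex skip-vertex graph with one skip [4], and $5$ is its *skipped vertex*.

### 2.2 Entropy of Replicator Systems

**Definition 2.3 (Chaotic Graph).** Let $\operatorname{ent}(G)$ be the topological entropy of (1) on the closed simplex. We call $G$ *chaotic* if $\operatorname{ent}(G)>0$.

Faces of the simplex are invariant, so a graph with a chaotic induced subgraph is chaotic. We use four standard facts about flows on compact metric spaces.

1. Topological entropy is the supremum of the entropies of the ergodic measures [9]. Hence, if the space is a union of compact invariant sets, its entropy is the supremum of theirs.
2. The entropy of a flow is at most the entropy of a factor plus the supremum of the entropies of the fibres [10, Theorem 17].
3. For an ergodic measure $\mu$ and almost every point, consider the set of points whose orbits stay within $r$ of its orbit up to time $t$. The exponential decay rate in $t$ of the measure of this set tends to the entropy of $\mu$ as $r\to0$ [11].
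4. For a smooth flow, an ergodic measure of positive entropy has a positive Lyapunov exponent [12].

By Facts 1 and 4, every chaotic graph has an invariant measure with positive maximal Lyapunov exponent. We detect chaos with the following standard criterion.

**Lemma 2.4.** *Let $K_1,K_2$ be disjoint compact subsets of a hypersurface transverse to the flow $\varphi$. Let $\tau:K=K_1\cup K_2\to(0,\infty)$ be continuous, and put $P(z)=\varphi_{\tau(z)}(z)$. Suppose that for every periodic sequence $(\alpha_j)$ in $\{1,2\}$ some $z$ satisfies $P^j(z)\in K_{\alpha_j}$ for all $j\ge0$. Then the entropy of $\varphi$ is at least $\log 2/\max\tau$.*

*Proof.* Choose $\theta>0$ so that $z=\varphi_s(z')$, with $z,z'\in K$ and $|s|\le2\theta$, forces $s=0$. By compactness there is $r>0$ with the following property. If $z,z'\in K$, $|s|\le2\theta$ and $d(z,\varphi_sz')\le r$, then $|s|\le\theta$, $|\tau(z)-\tau(z')|\le\theta$, and $z,z'$ lie in the same $K_\alpha$.

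Suppose two of the given orbits stay $r$-close up to time $N\max\tau$. By induction, their $j$th visiting times differ by at most $2\theta$ and their $j$th symbols agree, for all $j<N$. Hence there are $2^N$ orbits that are $r$-separated by that time. ∎

### 2.3 The Open Volterra Chain

Given $Y\in\mathbb R^n$, put $u_k=e^{Y_k-Y_{k+1}}$ for $1\le k<n$. Let $J$ be the symmetric tridiagonal matrix with zero diagonal and $J_{k,k+1}=\sqrt{u_k}$, and let $g=\lfloor n/2\rfloor$. The eigenvalues $\kappa$ of $J$ are simple. They are $\pm e^{p_j/2}$ with $p_1>\dots>p_g$, together with $0$ when $n$ is odd. The trace of $J^2$ gives

$$h(p):=\sum_je^{p_j}=\sum_ku_k.$$

For even $n$, the determinant gives $e^{p_1+\dots+p_g}=u_1u_3\cdots u_{n-1}$.

Let $\psi(\kappa)$ be a unit eigenvector and set $\sigma_\kappa=Y_1-\log\psi_1(\kappa)^2$. Then $\sigma_{-\kappa}=\sigma_\kappa$. We write $\sigma_j$ for the value at $\pm e^{p_j/2}$ and $\sigma_0$ for the value at $0$. The next statement is Stieltjes' solution of the inverse spectral problem, combined with Heine's formula for Hankel determinants (see [2, 13]).

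**Theorem 2.5.** *The map $Y\mapsto(p,\sigma)$ is a diffeomorphism onto $\{p_1>\dots>p_g\}\times\mathbb R^{n-g}$. Its inverse is*

$$e^{-Y_k}=\frac{\Delta_k}{\Delta_{k-1}},\qquad \Delta_k=\sum_{|I|=k}e^{-\sigma(I)}\prod_{\kappa<\kappa'\text{ in }I}(\kappa-\kappa')^2,$$

*where $I$ runs over sets of eigenvalues and $\sigma(I)=\sum_{\kappa\in I}\sigma_\kappa$. The ratio $\Delta_k/\Delta_{k-1}$ is the minimum of $\sum_\kappa e^{-\sigma_\kappa}P(\kappa)^2$ over monic polynomials $P$ of degree $k-1$. The minimiser satisfies $\psi_k(\kappa)^2=e^{Y_k-\sigma_\kappa}P(\kappa)^2$.* ∎

Write $D_k=u_k\,\partial/\partial u_k$, with $D_0=D_n=0$. A function $F(u_1,\dots,u_{n-1})$ defines the vector field $X_F$ given by $\dot Y_k=D_{k-1}F+D_kF$. Summation by parts shows that $X_FF'=-X_{F'}F$.

**Lemma 2.6.** *We have $X_{p_j}=\partial/\partial\sigma_j$. Hence $X_Fp_j=-\partial F/\partial\sigma_j$, and $X_h$ is the flow $\dot p=0$, $\dot\sigma_\kappa=\kappa^2$. Moreover, the following hold uniformly for all $\sigma$ and for $p$ in a compact subset of $\{p_1>\dots>p_g\}$.*

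*(a) $Y_k$ is within $O(1)$ of the $k$th smallest of the $n$ numbers $\sigma_\kappa$, and $\sigma\cdot\partial_\sigma Y_k=Y_k+O(1)$.*

*(b) If $\psi_k(\kappa)^2\ge1/(2n)$, then $\sigma_\kappa=Y_k+O(1)$.*

*(c) The Jacobian matrix of $(p,\sigma)\mapsto Y$ and its inverse are bounded.*

*Proof.* Normalise the terms of $\Delta_k$ to a probability distribution $\Pr_k$ on the sets $I$. Varying one $\sigma_\kappa$ in the two descriptions of $\Delta_k/\Delta_{k-1}$ gives

$$\frac{\partial Y_k}{\partial\sigma_\kappa}=\psi_k(\kappa)^2=\Pr\nolimits_k(\kappa\in I)-\Pr\nolimits_{k-1}(\kappa\in I).\tag{2}$$

First-order perturbation theory gives $D_k\kappa=\sqrt{u_k}\,\psi_k\psi_{k+1}$. The eigenvalue equation then gives $(D_{k-1}+D_k)\kappa=\kappa\psi_k^2$. Thus $(D_{k-1}+D_k)p_j=2\psi_k^2=\partial Y_k/\partial\sigma_j$, which is the first assertion.

The products in $\Delta_k$ are bounded above and below. So both $-\log\Delta_k$ and the mean of $\sigma(I)$ equal $\min_{|I|=k}\sigma(I)+O(1)$. This proves (a).

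If $\sigma_\kappa\ge Y_k+r$, then $\Pr_k(\kappa\in I)=O(e^{-r})$. If $\sigma_\kappa\le Y_k-r$, then $\Pr_{k-1}(\kappa\notin I)=O(e^{-r})$. In both cases (2) gives $\psi_k^2=O(e^{-r})$, proving (b).

The first derivatives of $\log\Delta_k$ are means of bounded quantities, so the Jacobian is bounded. The derivatives $\partial p/\partial Y$ are bounded by the formula for $D_k\kappa$. It remains to show that $\partial Y/\partial\sigma$ is uniformly injective. By (2), this matrix extends continuously to the compact set of all $J$ with $u_k\ge0$ and spectrum in the given set. Each such $J$ is a direct sum of blocks with positive off-diagonal entries. The matrix $\partial Y/\partial\sigma$ splits accordingly, and each of its blocks is injective by Theorem 2.5. Compactness gives (c). ∎

## 3. Anti-Cloned Cycles

**Definition 3.1 (Pointed Extension).** Add a vertex $w$ to the directed cycle on $\mathbb Z/n$. The result is a *pointed extension* if, after a rotation,

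$$A_{iw}=a_{i-1}-a_{i+1},\qquad\text{where } a_0=0\text{ and }a_i>0\text{ for }i\ne0 .$$

Anti-cloning the vertex $0$ is the case $a=(0,1,\dots,1)$.

Fix a pointed extension with $n\ge5$. We will show that, when the product of the cycle variables is small, the flow resembles free motion on a large torus with one small scatterer. We then join straight flights in any prescribed order. This strategy comes from the anti-integrable limit [14, 15] and from Bolotin's work on billiards with small scatterers [16].

Put $f=\prod_{k=1}^{n-1}u_k^{a_k}$. Let $\Omega$ be the invariant set defined by

$$u_0u_1\cdots u_{n-1}=e^{-L},\qquad u_w=\varepsilon f,\qquad H=h^*,$$

and also by $u_1u_3\cdots u_{n-1}=1$ when $n$ is even. It is a compact subset of the open orthant. Here $0<\varepsilon\le1$, the level $h^*$ is chosen below, and $L$ is large. No implied constant depends on $L$ or $\varepsilon$.

Write $y_i=-\log u_i=Y_{i+1}-Y_i$, where $Y_{i+n}=Y_i+L$. Equation (1) lifts to

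$$\dot Y_i=u_{i-1}+u_i+(a_{i-1}+a_i)u_w .\tag{3}$$

For $0\le i<n$, *window $i$* is the open chain $(Y_{i+1},\dots,Y_{i+n})$, with its coordinates $(p,\sigma)$. In this window (3) is $X_h+O(u_i+u_w)$. Lemma 2.6 therefore gives

$$\dot p=O(u_i+u_w),\qquad\dot\sigma_\kappa=\kappa^2+O(u_i+u_w),\qquad \max\sigma-\min\sigma=L-y_i+O(1).\tag{4}$$

Adding a constant to $\sigma$ does not change $\mathbf u$, so we remove this freedom.

- For odd $n$, let $W=\mathbb R^g$ and $\Pi\sigma=(\sigma_j-\sigma_0)_j$.
- For even $n$, let $W\subset\mathbb R^g$ be the hyperplane of zero sum, and let $\Pi$ be the orthogonal projection onto it.

From now on, $q=\Pi\sigma$ and $p$ refer to window $0$ unless stated otherwise. Both lie in $W$. The hypothesis $n\ge5$ says exactly that $\dim W\ge2$.

Let $v(p)$ be the gradient of $h$ on $W$. Fix $p^*\in W$ with $p_1^*>\dots>p_g^*$ and a small closed ball $\mathcal P$ about it, and put $h^*=h(p^*)$. Since $a_0=0$, equation (3) in window $0$ is $X_h+\varepsilon X_f+O(u_0)$. Hence

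$$\dot p=-\varepsilon\,\partial_qf+O(u_0),\qquad\dot q=v(p)+O(\varepsilon f+u_0),\qquad H=h(p)+\varepsilon f+u_0 .\tag{5}$$

The other $a_k$ are positive and the $y_k$ are bounded below. So Lemma 2.6(a) provides $C,\gamma>0$ such that, for $p$ in a neighbourhood of $\mathcal P$,

$$f\le Ce^{-\gamma|q|},\qquad q\cdot\partial_q\log f\le C-\gamma|q|,\qquad u_0\le Ce^{-L+C|q|}.\tag{6}$$

By Lemma 2.6(c), the first derivatives of $\log f$ and $\log u_0$ are bounded. Fix a small $\eta_0>0$ such that $|q|\le\eta_0L$ implies $u_0\le e^{-L/2}$ for large $L$.

Finally, consider the integer vectors $(\nu_\kappa)$ with $\nu_{-\kappa}=\nu_\kappa$ and $\sum_\kappa\nu_\kappa=0$. Their image under $\Pi$ is a lattice $\Lambda$ of full rank in $W$. The torus mentioned above is $W/L\Lambda$.

**Lemma 3.2 (Free Flight).** *Let $\eta_0$ be sufficiently small and fix $\eta,T>0$. There is $c>0$ such that the following holds for large $L$. Take a trajectory in $\Omega$ with $p(0)\in\mathcal P$ and $|q(0)|\le\eta_0L$. Suppose the line $q^0(t)=q(0)+tv(p(0))$ stays at distance at least $\eta L$ from $L\Lambda$ for $0\le t\le t_1\le TL$. If $|q^0(t_1)-Lm|\le\eta_0L$ with $m\in\Lambda$, then*

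$$q(t_1)=q^0(t_1)-Lm+O(1),\qquad p(t_1)=p(0)+O(e^{-cL}).$$

*Proof.* Take $c$ small. By (6), $u_w(0)\le e^{-3cL}$. Let $[0,t']\subset[0,t_1]$ be the maximal interval on which $u_w\le e^{-2cL}$.

The $y_i$ sum to $L$ and have bounded speed. We can therefore divide $[0,t']$ into $O(1)$ intervals, on each of which some $y_i$ stays above $L/(2n)$. On that interval we use window $i$, beginning with window $0$. The error terms in the differential equations (4) are then exponentially small.

Consider a change from window $i$ to window $l$, and index both matrices $J$ by $\mathbb Z/n$. They differ in norm by at most $\sqrt{u_i}+\sqrt{u_l}\le2e^{-L/(4n)}$. Their eigenvalues are uniformly separated, so eigenvalues and eigenvectors change by exponentially small amounts. For each $\kappa$, some site $k$ thus has $\psi_k(\kappa)^2\ge1/(2n)$ in both windows. By Lemma 2.6(b), $\sigma_\kappa$ changes by a multiple of $L$ plus $O(1)$.

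It follows that, in the current window $i$,

$$p=p(0)+O(e^{-cL}),\qquad \sigma_\kappa=\sigma^0_\kappa(t)+L\nu_\kappa+O(1),\tag{7}$$

where $\sigma^0_\kappa(t)=\sigma_\kappa(0)+t\kappa(0)^2$ and $\nu_\kappa=\nu_{-\kappa}\in\mathbb Z$.

By Lemma 2.6(a), $\sum_\kappa\sigma_\kappa=\sum_{k=1}^nY_k+iL+O(1)$. By (3), both $\sum_{k=1}^nY_k$ and $\sum_\kappa\sigma^0_\kappa$ grow at rate $2h^*$, up to exponentially small errors. Therefore

$$\sum_\kappa\nu_\kappa=i.\tag{8}$$

We next show that $t'=t_1$. If $y_0<L/(2n)$, then $\sum_{k\ne0}y_k\ge L/2$, so $f$ is exponentially small. Otherwise we may change to window $0$, where (7) and (8) give $q\in q^0+L\Lambda+O(1)$. Then $f=O(e^{-\gamma\eta L})$. In both cases $u_w\le e^{-3cL}$ if $c$ is small enough, so $t'=t_1$.

Write $m=\Pi\tilde m$ as in the definition of $\Lambda$. At time $t_1$, the entries of $\sigma^0-L\tilde m$ differ from one another by at most $2\eta_0L$. By (4), those of $\sigma$ differ by at most $L-L/(2n)+O(1)$. If $\eta_0<1/(4n)$, then (7) forces all the integers $\nu_\kappa+\tilde m_\kappa$ to have one value $r$. Now (8) gives $i=nr$, so $i=r=0$. Applying $\Pi$ to (7) finishes the proof. ∎

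We turn to the passage through the scatterer at $q=0$. Let $e=v(p^*)/|v(p^*)|$, and let $\pi$ be the orthogonal projection of $W$ onto $e^\perp$. Define the position along $e$, the slope and the impact parameter by

$$s=q\cdot e,\qquad\omega(p)=\frac{\pi v(p)}{v(p)\cdot e},\qquad b=\pi q-s\,\omega(p).$$

Thus $q=b+s(e+\omega)$. The Hessian of $h$ is positive definite. After shrinking $\mathcal P$, we may therefore assume that $(h,\omega)$ are coordinates on $\mathcal P$, with $v\cdot e>0$ and $|\omega|\le1$ there. For $b\in e^\perp$, define the Melnikov potential

$$M(b)=\frac1{|v(p^*)|}\int_{-\infty}^\infty f(b+se,p^*)\,ds .$$

**Lemma 3.3.** *There are $R,\chi>0$ such that $b\cdot\nabla M(b)\le-\chi R$ whenever $|b|=R$.*

*Proof.* Along $q=b+se$ we have $b\cdot\partial_qf=q\cdot\partial_qf-s\,\partial_sf$. Integration by parts and (6) give

$$|v(p^*)|\;b\cdot\nabla M(b)\le\int f\,(C+1-\gamma|q|)\,ds.$$

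Since $|q|\ge|b|$, this is negative on the compact sphere $|b|=R$ once $R>(C+1)/\gamma$. ∎

**Lemma 3.4 (Scattering).** *For every sufficiently small $\varepsilon$, every $0<\eta\le\eta_0/4$ and all large $L$, the following holds. Let $z\in\Omega$ satisfy $s=\eta L$, $|b|\le R$ and $|p-p^*|\le\varepsilon$. In backward time, $s$ decreases monotonically to $-\eta L$, which it reaches at a point $Q(z)$ with $p\in\mathcal P$. Moreover,*

$$|b(Qz)-b(z)|\le1,\qquad \big|\pi p(Qz)-\pi p(z)-\varepsilon\nabla M(b(z))\big|\le\tfrac12\chi\varepsilon .$$

*Proof.* Suppose that $|s|\le\eta L$, $|b|\le R+1$ and $p\in\mathcal P$. Then $|s|\le|q|\le\eta_0L$. Put $U=\varepsilon e^{-\gamma|s|}+e^{-L/2}$. By (5) and (6),

$$\dot s=v\cdot e+O(U),\qquad \dot p=O(U),\qquad\dot b=O\big((1+|s|)U\big).$$

So $\dot s$ is bounded below, and the total changes of $p$ and $b$ are $O(\varepsilon+L^2e^{-L/2})$. The assumed bounds therefore persist until $s=-\eta L$. Also,

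$$\pi p(Qz)-\pi p(z)=\varepsilon\int_{-\eta L}^{\eta L}\pi\,\partial_qf\,\frac{ds}{\dot s}+O(Le^{-L/2}).$$

The integrand is $O(e^{-\gamma|s|})$. On bounded intervals of $s$, and for large $L$, the quantities $(q,p,\dot s)$ are within $O(\varepsilon)$ of $(b(z)+se,\,p^*,\,|v(p^*)|)$. The integral is therefore within $\chi/4$ of $\nabla M(b(z))$ for small $\varepsilon$ and large $L$, uniformly in $z$. ∎

**Theorem 3.5.** *Suppose $G$ contains, as an induced subgraph, a pointed extension of a directed cycle of length $n\ge5$. Then $G$ is chaotic. If the interaction matrices of $G$ and of the cycle have the same rank, then a compact invariant set in the interior of the simplex has positive entropy.*

*Proof.* First let $G$ be the pointed extension itself. We choose $\varepsilon$, then two flights, and finally $L$.

*Step 1: two flights.* Fix a small $\varepsilon$. Lattice directions are dense and $\dim W\ge2$. So there are primitive vectors

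$$m_\alpha=\ell_\alpha(e+\omega_\alpha)\in\Lambda,\qquad\alpha=1,2,$$

with $\ell_\alpha>0$, $\omega_\alpha\in e^\perp$, $\omega_1\ne\omega_2$ and $|\omega_\alpha|\le\varepsilon^2$. The segments $[0,m_\alpha]$ stay at some distance $d_0>0$ from all lattice points other than their own endpoints. Choose positive numbers

$$\eta<\tfrac14\min(\eta_0,d_0,\ell_1,\ell_2),\qquad \delta<\min\big(\varepsilon^2,\ \eta/\ell_1,\ \eta/\ell_2,\ \tfrac12|\omega_1-\omega_2|\big),$$

and put

$$N_\alpha=\{z\in\Omega:\ p\in\mathcal P,\ s=\eta L,\ |b|\le R,\ |\omega-\omega_\alpha|\le\delta\}.$$

Given $(b,\omega)$, the position $q$ is fixed, and $\varepsilon f+u_0$ is exponentially small together with its $p$-derivatives. The equation $H=h^*$ thus determines $h(p)=h^*+o(1)$ uniquely and continuously. So $N_1$ and $N_2$ are disjoint products of two balls, with coordinates $(b,\omega)$. On both, $p=p^*+O(\varepsilon^2)$ for large $L$.

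*Step 2: the flight map.* For $z\in N_\alpha$, consider the line $b+s'(e+\omega)$ with $\eta L\le s'\le(\ell_\alpha-\eta)L+\sqrt L$. It stays at distance at least $\eta L/2$ from $L\Lambda$. Lemma 3.2 applies with $m=m_\alpha$ whenever $s'$ is within $\sqrt L$ of $(\ell_\alpha-\eta)L$. During that interval $\dot s>0$, and the orbit crosses $s=-\eta L$ exactly once. The crossing point $F(z)$ depends continuously on $z$, and

$$b(Fz)=L\ell_\alpha(\omega-\omega_\alpha)+O(1),\qquad p(Fz)=p(z)+o(1).\tag{9}$$

*Step 3: matching.* Let $(\alpha_j)$ be a periodic sequence, with $j$ taken modulo its period. For $z_j=(b_j,\omega^{(j)})\in N_{\alpha_j}$, define

$$\Phi_j=b(Fz_j)-b(Qz_{j+1}),\qquad\Psi_j=\pi p(Fz_{j-1})-\pi p(Qz_j).$$

If $|\omega^{(j)}-\omega_{\alpha_j}|=\delta$, then (9) gives

$$\Phi_j\cdot(\omega^{(j)}-\omega_{\alpha_j})=L\ell_{\alpha_j}\delta^2+O(1)>0.$$

If $|b_j|=R$, then Lemmas 3.3 and 3.4 give

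$$\Psi_j\cdot b_j\ge R\big(\tfrac12\chi\varepsilon-O(\varepsilon^2)-o(1)\big)>0.$$

These estimates do not depend on the sequence. The continuous vector field $(\Psi_j,\Phi_j)_j$ thus points outward on the boundary of a product of balls. By Brouwer's theorem it has a zero.

At this zero, $Fz_j$ and $Qz_{j+1}$ have the same $s$, $b$, $\pi p$ and $H$. With the first three fixed, the derivative of $H$ with respect to $p\cdot e$ is $v\cdot e+o(1)>0$ throughout $\mathcal P$. Hence $Fz_j=Qz_{j+1}$, and the $z_j$ lie in order on a periodic orbit.

The map $Q$ is continuous and injective. Lemma 2.4 therefore applies to $K_\alpha=N_\alpha\cap F^{-1}\big(Q(N_1\cup N_2)\big)$ and $P=Q^{-1}F$. It shows that $\Omega$ has positive entropy.

*Step 4: further vertices.* The first assertion follows by restriction to a face. If the ranks agree, the column of each further vertex is a linear combination of the cycle columns. Its variable is then a Casimir times a monomial in the cycle variables.

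For given $L$, choose these Casimirs positive but so small that the further variables are below $e^{-L}$ wherever the cycle variables are at most $2h^*$. They add only $O(e^{-L})$ to (3)–(5), and their logarithmic derivatives are bounded. The whole proof goes through with $\Omega$ in the open orthant of $G$. ∎

As an example, take the anti-cloned five-cycle studied numerically in [5]. Here $W=\mathbb R^2$ and $\Lambda=\{(m,m')\in\mathbb Z^2: 5\mid m+m'\}$. The orbits of Theorem 3.5 choose freely, at each visit to the scatterer, between two nearly parallel vectors of this lattice.

More generally, anti-cloning does not change rank. So $\mathrm{Ac}(B(n,1),S)$ is chaotic in the interior of its simplex for every $n\ge5$ and every $S\ne\emptyset$.

## 4. The Anti-Cloned Skip-Vertex Graph

Some Bogoyavlenskij graphs, such as $B(7,2)$, have no long induced cycle. For these we need $\mathrm{Ac}(\mathrm{Sk},\{5\})$. Writing $6$ for the anti-clone, its edges are

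$$1\to2\to3\to4\to1,\qquad4\to5\to1,\qquad1\to6\to4.$$

We pass to a piecewise linear limit, following the idea of [7]. On the simplex, fix the Casimirs $u_1u_2u_3u_4=e^{-2L}$ and $u_5u_6=e^{-7L}$. In this section put $y_i=-L^{-1}\log u_i$ and measure time in units of $L$. Then

$$\dot{\mathbf y}=-\mathbf A\mathbf u,\qquad y_1+y_2+y_3+y_4=2,\qquad y_5+y_6=7,\qquad \mathbf y\ge0 .$$

Call a path in this polytope *regular* if it consists of finitely many segments with the following two properties.

- Inside each segment exactly one coordinate $y_i$ vanishes, and $\dot{\mathbf y}=-\mathbf A\mathbf e_i$. We call $i$ the *leader*. The coordinates of its out-neighbours decrease at unit speed, and those of its in-neighbours increase at unit speed.
- At each endpoint of a segment exactly two coordinates $y_i,y_j$ vanish, where $i\to j$ and $j$ is the next leader.

**Lemma 4.1.** *Suppose $L\to\infty$ and the initial points converge to the start of a regular path. Then the solutions converge uniformly to that path.*

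*Proof.* The solutions are uniformly Lipschitz. Any subsequential limit satisfies $\mathbf y\ge0$ and $\dot{\mathbf y}=-\mathbf A\bar{\mathbf u}$, where for almost every $t$ the probability vector $\bar{\mathbf u}(t)$ is supported on $\{i:y_i(t)=0\}$.

Where only $y_i$ vanishes, $\bar{\mathbf u}=\mathbf e_i$. Suppose instead that exactly $y_i$ and $y_j$ vanish at some instant, with $i\to j$. For a short time afterwards, $\bar{\mathbf u}$ is supported on $\{i,j\}$, so $\dot y_j=-\bar u_i$. Since $y_j\ge0$, this forces $\bar{\mathbf u}=\mathbf e_j$. Thus every limit is the given path. ∎

On the face $y_1=y_4=0$, use the coordinates $x=y_2\in(0,2)$ and $z=y_6\in(0,7)$. Put $\xi=2-2x$ and $r=7-z$. Following each leader until the next coordinate vanishes gives three regular paths from this face to itself.

| Move | Conditions | Leaders | Result |
|---|---|---|---|
| I | $z<x$ | $1,6,4$ | $(x,z)\mapsto(x-z,\,z)$ |
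| II | $x<z$, $z+\xi<7$ | $1,2,3,4$ | $(\xi,z)\mapsto(\xi,\,z+\xi)$ |
| III | $x<z$, $z+\xi>7$ | $1,2,3,4,5,1,2,3,4,5,1,2,3,4$ | $(\xi,z)\mapsto(-\xi,\,14-z-\xi)$ |

The segments last $z,z,z$ in Move I and $x,2-x,x,2-x$ in Move II. In Move III they last

$$x,\ 2-x,\ x,\ x+r,\ \xi-r,\ x,\ x+r,\ 2-x-r,\ x,\ r,\ 2-x-r,\ x,\ 2-x,\ x .$$

For $k\in\{11,13\}$, define $T_k(\xi,z)=(\xi',z')$ by

$$z'=14-z-k\xi,\qquad\xi'=2z'-\xi.$$

**Lemma 4.2.** *If $\xi,z,z'\in[\frac{10}{11},\frac{12}{11}]$, then a regular path leads from $(\xi,z)$ to $T_k(\xi,z)$. It consists of $(k-1)/2$ Moves II, one Move III, $(k-1)/2$ further Moves II, and one Move I.*

*Proof.* We have $z+i\xi-7=(i-k/2)\xi+(z-z')/2$. For integer $i$, the first term has modulus at least $5/11$ and the second at most $1/11$. So $z+i\xi$ crosses $7$ strictly between $i=(k-1)/2$ and $i=(k+1)/2$.

Up to the start of Move III, $x\le6/11$ and the second coordinate is at least $10/11$. Afterwards $x=1+\xi/2\in[\frac{16}{11},\frac{17}{11}]$. Each remaining Move II starts with second coordinate at least $z'+\xi\ge20/11>x$. The last one ends at $z'<x$, so Move I applies. It gives $x'=1+\xi/2-z'$, that is, $\xi'=2z'-\xi$. ∎

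**Theorem 4.3.** *The graph $\mathrm{Ac}(\mathrm{Sk},\{5\})$ is chaotic, on a compact invariant set in the interior of its simplex.*

*Proof.* Let $(k_j)$ be a periodic sequence in $\{11,13\}$. The equations $(\xi_{j+1},z_{j+1})=T_{k_j}(\xi_j,z_j)$ are equivalent to $z_j=(\xi_{j-1}+\xi_j)/2$ and

$$\beta_{j-1}+(2k_j+2)\beta_j+\beta_{j+1}=24-2k_j=\pm2,\qquad\text{where }\beta_j=\xi_j-1.\tag{10}$$

By diagonal dominance, the operator on the left has an inverse of norm at most $1/22$ in the supremum norm. So (10) has a periodic solution with $|\beta_j|\le1/11$. Substituting this bound into (10) shows that $\beta_j>1/16$ when $k_j=11$ and $\beta_j<-1/16$ when $k_j=13$.

Let $Z_k$ be the closure of the set of all points $(\xi_j,z_j)$ obtained in this way with $k_j=k$. The inequalities in Lemma 4.2 are strict. We can thus choose $\rho>0$ so that the closed $\rho$-neighbourhoods $Z_{11}^\rho,Z_{13}^\rho$ are disjoint and the same regular paths exist on them.

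For finite $L$, use the section $u_1=u_4\ge1/4$. Over $Z_k^\rho$ it is parametrised by $(\xi,z)$, since the Casimirs and $H=1$ determine $u_1=\frac12+o(1)$ uniquely. Near the two ends of each path, all species other than $1$ and $4$ are exponentially small. There $y_4-y_1$ has derivative $1+o(1)$, so the section is crossed transversally. Lemma 4.1, applied to the paths extended slightly past their ends, gives continuous return maps $P_k$ on $Z_k^\rho$. They converge uniformly to $T_k$ as $L\to\infty$.

We seek an orbit of these maps in the form $(\xi_j,z_j)+\delta_j$, with $\delta_j$ periodic and $|\delta_j|\le\rho$. The equations are

$$\delta_{j+1}-DT_{k_j}\,\delta_j=(P_{k_j}-T_{k_j})\big((\xi_j,z_j)+\delta_j\big).$$

The elimination that gave (10) shows that the linear operator on the left has an inverse bounded independently of the sequence. The right side is uniformly $o(1)$. For one sufficiently large $L$, Brouwer's theorem therefore gives a solution for every periodic sequence. Lemma 2.4 completes the proof. ∎

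## 5. Graphs with Zero Entropy

In $B(2N,N-1)$, the vertex $j'=j+N$ is an anti-clone of $j$. For $1\le j\le N$ put $x_j=u_j-u_{j'}$, and for $1\le j\le N+1$ put $s_j=\sum_{i<j}x_i-\sum_{i\ge j}x_i$. Equation (1) becomes

$$\dot u_j=u_j(s_j+x_j),\qquad\dot u_{j'}=-u_{j'}(s_j+x_j).\tag{11}$$

We use a transfer matrix of the kind familiar from the dressing chain [17]. With a spectral parameter $\zeta$, set

$$\mathbf X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \mathbf Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\mathbf L_j=\begin{pmatrix}\zeta&u_j\\u_{j'}&\zeta\end{pmatrix},\quad\mathbf M_j=\tfrac12s_j\mathbf Z-\zeta\mathbf X .$$

**Lemma 5.1.** *The traceless part $\mathbf T$ of $\mathbf L_1\cdots\mathbf L_N\mathbf X$ satisfies*

$$\mathbf T=\zeta^N\mathbf X-\tfrac12s_1\zeta^{N-1}\mathbf Z+\cdots,\qquad\dot{\mathbf T}=[\mathbf T,(\zeta^{1-N}\mathbf T)_+],\tag{12}$$

*where the subscript $+$ denotes the polynomial part.*

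*Proof.* Since $s_{j+1}=s_j+2x_j$, equation (11) is equivalent to $\dot{\mathbf L}_j=\mathbf M_j\mathbf L_j-\mathbf L_j\mathbf M_{j+1}$. Since $s_{N+1}=-s_1$, we have $\mathbf M_{N+1}\mathbf X=\mathbf X\mathbf M_1$. Hence $\dot{\mathbf T}=[\mathbf M_1,\mathbf T]$. Expanding the product gives the two leading coefficients, and so $(\zeta^{1-N}\mathbf T)_+=-\mathbf M_1$. ∎

Liouville's theorem describes only the regular level sets, whereas entropy could also be carried by singular ones. The next lemma covers both, using the standard geometry of polynomial matrices (compare [18]).

**Lemma 5.2.** *Every compact invariant set of (12) has zero entropy.*

*Proof.* Let $\mathcal A_N$ be the $3N$-dimensional space of real traceless polynomial matrices with leading term $\zeta^N\mathbf X$. The vector fields $V_k=[\mathbf T,(\zeta^{-k}\mathbf T)_+]$, for $1\le k\le N$, commute on $\mathcal A_N$ and preserve $\det\mathbf T$ [19].

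First suppose that the entries of $\mathbf T$ have no common zero. Write $\mathbf T=a\mathbf X+b\mathbf Z+c\mathbf Z\mathbf X$, so that $-\det\mathbf T=a^2+b^2-c^2$. Some real combination of $b$ and $c$ is coprime to $a$. By Bézout's identity, the differential of $\det$ maps onto the polynomials of degree less than $2N$. The level set is therefore locally a manifold of dimension $N$.

A traceless polynomial matrix commuting with $\mathbf T$ is a polynomial multiple of $\mathbf T$. The matrices $(\zeta^{-k}\mathbf T)_+$ have distinct degrees less than $N$, so the $V_k$ are independent at $\mathbf T$. Every nearby point of the level set is thus reached by flowing along the $V_k$ for short times.

These short flows commute with (12), and they move the points of a bounded orbit by uniformly small amounts. Hence nearby points of the level set stay near the orbit of $\mathbf T$ for all time.

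In general, write $\mathbf T=d(\zeta)\tilde{\mathbf T}$, where $d$ is the monic greatest common divisor of the entries. The flow acts by conjugation with a matrix entire in $\zeta$, so it preserves $d$. The matrix $\tilde{\mathbf T}$ then evolves by a constant linear combination of the fields $V_k$ on $\mathcal A_{N-\deg d}$. The preceding conclusion therefore holds within each set on which $\det\mathbf T$ and $d$ are fixed.

An ergodic measure is concentrated on one such set, so its entropy is zero by Fact 3. Fact 1 completes the proof. ∎

**Theorem 5.3.** *For every $N\ge2$, $\operatorname{ent}(B(2N,N-1))=0$.*

*Proof.* By Fact 1, we may fix the conserved products $u_ju_{j'}\ge0$. Then $x_j$ determines $(u_j,u_{j'})$. Consider the maps $F_j=(\mathbf T,x_1,\dots,x_j)$ for $0\le j\le N$. Since $F_{j-1}$ determines $s_j$, equations (11) and (12) show that each $F_j$ is a factor map. The image of $F_0$ has zero entropy by Lemma 5.2, and $F_N$ is injective.

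A fibre of the projection from the image of $F_j$ to that of $F_{j-1}$ is a set of values $x_j\in[-1,1]$. By uniqueness of solutions of (11), the flow preserves their order. At any instant, at most $2/r$ consecutive pairs of an ordered set can be $r$ apart. Speeds are bounded, so the number of orbits in a fibre that are $r$-separated by time $t$ grows at most linearly in $t$. The fibres thus have zero entropy, and Fact 2 gives the result by induction on $j$. ∎

## 6. Complete Characterisation of the Anti-Cloned Bogoyavlenskij Graphs

**Lemma 6.1.** *If $n\ge2k+3$, then each vertex of $B(n,k)$ either lies on an induced directed cycle of length at least five, or is the skipped vertex of an induced copy of $\mathrm{Sk}$.*

*Proof.* By symmetry, consider the vertex $0$. If $n>4k$, the multiples of $k$ in $[0,n)$ induce a directed cycle of length $\lceil n/k\rceil\ge5$. Indeed, each step has length at most $k$, and any two consecutive steps have total length greater than $k$.

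If $2k+3\le n\le4k$, put $c=\min(2k+1,\,n-k-1)$. Then $k+2\le c\le2k+1$ and $n-k\le c+k\le n-1$. Hence

$$0\to1\to k+1\to c\to c+k\to0$$

is a directed cycle. Each of the pairs $\{0,k+1\}$, $\{0,c\}$, $\{1,c\}$ and $\{k+1,c+k\}$ is at cyclic distance greater than $k$. The only possible chord is $c+k\to1$. Without it the five-cycle is induced. With it we obtain $\mathrm{Sk}$, with skipped vertex $0$. ∎

**Theorem 6.2.** *Let $S$ be any non-empty set of vertices of $B(n,k)$. Then $\mathrm{Ac}(B(n,k),S)$ is chaotic if and only if $n\ge2k+3$.*

*Proof.* If $n\ge2k+3$, apply Lemma 6.1 to a vertex of $S$. Together with its anti-clone, the subgraph obtained is chaotic by Theorem 3.5 or Theorem 4.3.

If $n=2k+1$, the map $i\mapsto2i$, $i'\mapsto2i+n$ identifies the graph with an induced subgraph of $B(2n,n-1)$. Its entropy is zero by Theorem 5.3.

If $n=2k+2$, the anti-clone of $i$ is a clone of $i+k+1$. Clones keep constant proportions, and their sum evolves as a single species. The simplex is therefore a union of invariant copies of the simplex of $B(2k+2,k)$. Theorem 5.3 and Fact 1 give zero entropy. ∎

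The last case qualifies the statement in [5] that anti-cloning destroys integrability for every Bogoyavlenskij graph other than a tournament. For $B(2k+2,k)$, anti-cloning is cloning, and so it preserves integrability [3]. The directed four-cycle is the smallest example.

**Corollary 6.3.** *If the underlying cycle of a spoked cycle has length $n\ge6$, then anti-cloning any non-empty set of vertices produces a chaotic graph.*

*Proof.* Each cycle vertex lies on the induced $n$-cycle. A spoke $w$ attached to $i,\dots,i+3$ lies on the induced cycle $i\to w\to i+3\to\dots\to i$, which has length $n-1\ge5$. Apply Theorem 3.5. ∎

**Corollary 6.4.** *There is $c>0$ such that, for $n\ge6$, at most a fraction $e^{-cn^2}$ of the oriented graphs on $n$ labelled vertices have zero entropy.*

*Proof.* A greedy choice gives at least $c'n^2$ sets of six vertices, any two of which share at most one vertex, where $c'>0$ is a constant. In a uniformly random graph, these sets induce independent subgraphs. Each is an anti-cloned five-cycle with probability at least $3^{-15}$. ∎

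## 7. Conclusions and Future Directions

We have decided whether anti-cloning produces chaos for every Bogoyavlenskij graph and every choice of vertices. The threshold is $n=2k+3$, which is where a vertex first has two non-neighbours. The anti-cloned cycles of length at least five form an infinite family with positive entropy and a positive Lyapunov exponent at full coexistence.

Three questions remain open. For $k\ge2$, our chaotic sets lie on a face of the simplex, and we have not shown that the interior also carries entropy. We have not shown that the chaotic orbits fill a set of positive volume. Finally, Theorem 3.5 requires the exponent vector $a$ to have a unique minimum. Clones and spokes violate this condition, and it would be interesting to know whether they and isolated vertices are the only rank-preserving additions to a long cycle that leave the entropy zero.
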